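# One-way injections and permutations on the reals, and Levin's problem on chains of random degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an injective one-way function on the reals, answering a question of Barmpalias, Wang and Zhang. It can be chosen to map a closed set of measure close to 1 onto Cantor space, or to permute such a set, and in both cases to distort measure arbitrarily little. The oracles that invert it are exactly the almost everywhere dominating ones. In contrast, no measure-preserving permutation is one-way, and the halting problem probabilistically inverts every one-way function.

As an application, every 2-random real begins a strictly increasing chain of 2-random degrees with a common jump. This answers negatively Levin's problem on merging chains of random reals. We also separate, by a single sentence, Levin's internal models from other Turing ideals satisfying his randomness postulates.

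## 1. Introduction

A *real* is an element of $2^\omega$, and $\mu$ is the fair-coin measure. *Random* means Martin-Löf random, and *2-random* means random relative to the halting problem $\emptyset'$. A partial computable function $f$ on the reals is given by a machine that reads $x$ and prints $f(x)$. Its domain is the set of inputs on which infinitely many bits are printed.

The following notions are due to Levin; see [1, 2].

- $f$ is *random-preserving* if its domain has positive measure and it maps random reals in its domain to random reals.
- An oracle $w$ *inverts* $f$ if there is a partial $w$-computable $g$ with
$$(\mu\times\mu)\{(y,r): f(g(y,r))=y\}>0 .$$
- $f$ is *one-way* if it is partial computable, random-preserving, and not inverted by the empty oracle.

We write $\emptyset'\le_{LR}w$ if every $w$-random real is 2-random. These $w$ are exactly the almost everywhere dominating oracles [7]. Some of them do not compute $\emptyset'$ [5].

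### Previous results

Barmpalias and Zhang [1] constructed a total one-way surjection such that every oracle inverting it computes $\emptyset'$. In [2] they constructed a collision-resistant one. These maps have uncountable fibres. A total computable injection cannot be one-way [1].

Two results were known for partial injections. Barmpalias, Wang and Zhang [3, Theorem 4.2] built an injection that is hard to invert in a weaker sense due to Gács, which does not require preservation of randomness. There was also the following upper bound.

**Theorem BZ** [2, Theorem 5.3]. *If $\emptyset'\le_{LR}w$, then $w$ inverts every partial computable random-preserving injection.*

Without injectivity, $\emptyset'$ was known to invert all total computable random-preserving functions, and $\emptyset''$ all partial ones, in both cases even deterministically [3, §2.3].

Whether an injective one-way function exists is left open in each of [1, 2, 3]. It is Problem 1.5 in the August 2026 list [4].

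### One-way injections and permutations

An injection $f$ has *distortion at most $c$* if
$$c^{-1}\mu(E)\le\mu(f(E))\le c\,\mu(E)\qquad\text{for all Borel }E\subseteq\operatorname{dom}f .$$

**Theorem 1.** *For every rational $\varepsilon>0$ there is a one-way function $f$ with the following properties.*

1. *Its domain $D$ is closed, and $\mu(D)>1-\varepsilon$.*
2. *It is a bijection from $D$ onto $2^\omega$ of distortion at most $1+\varepsilon$, with an $\emptyset'$-computable inverse.*
3. *An oracle $w$ inverts $f$ if and only if $\emptyset'\le_{LR}w$.*

This solves Problem 1.5 and shows that Theorem BZ is optimal. The domain and range can also be made equal.

**Theorem 2.** *For every rational $\varepsilon>0$ there is a one-way function that permutes its domain, has distortion at most $1+\varepsilon$, and has a closed domain of measure greater than $1-\varepsilon$. An oracle $w$ inverts it if and only if $\emptyset'\le_{LR}w$.*

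### Levin's problem on chains

For a real $\alpha$ and $i\ge1$, obtain $\alpha^{[i]}$ by deleting the digits at positions divisible by $2^i$. Let $\mathcal I(\alpha)$ be the Turing ideal generated by the reals $\alpha^{[i]}$. A *chain* is a sequence $x_0<_Tx_1<_T\cdots$.

Levin asked whether every ideal generated by a chain of random reals equals $\mathcal I(\alpha)$ for some random $\alpha$ [4, Problem 1.1(2)]. He also asked whether for every conull $X$ there is a conull $Y$ such that each chain in $Y$ generates $\mathcal I(\alpha)$ for some $\alpha\in X$ [4, Problem 1.2]. Both answers are negative.

**Theorem 3.** *Every 2-random $x$ begins a chain $x=x_0<_Tx_1<_T\cdots$ of 2-random reals such that:*

1. *$x_n'\equiv_Tx'$ for all $n$;*
2. *the ideal generated by the chain contains no $x$-random real;*
3. *this ideal is not $\mathcal I(\alpha)$ for any random $\alpha$.*

*Moreover, if $Y$ is conull, then for almost every $x$ the whole chain lies in $Y$.*

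This also answers Problems 1.3 and 1.4(1) of [4] positively. It answers Problem 1.4(3) positively when the variable $x$ there ranges over the generating chain. (It cannot range over the whole ideal, which contains computable reals.) We do not address Problems 1.4(2) and 1.4(4).

These questions come from Levin's proposed foundation of mathematics [8], in which the reals form a Turing ideal. Call a real *arithmetically random* if it is random relative to every $\emptyset^{(m)}$. By the discussion in [8, §2], his Independence Postulate and Primal Chaos axiom hold in every ideal with the following property:

> **(L)** Every member is computable from the even-indexed digits of an arithmetically random member.

His further Internal Model axioms say that each sentence has the truth value it has in almost every $\mathcal I(\alpha)$. In [8, §5.1] he raises the possibility that these follow from the other axioms. The next theorem shows that they can fail in an ideal satisfying (L).

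Let $\psi$ be the sentence
$$\forall x\,\exists y\,\forall z\ (z\le_Tx'\ \rightarrow\ z\le_Ty).$$
Here $z\le_Tx'$ abbreviates the arithmetical statement that $z$ is the limit of an $x$-computable sequence.

**Theorem 4.** *The sentence $\psi$ holds in $\mathcal I(\alpha)$ for every 2-random $\alpha$. It fails in some countable Turing ideal satisfying (L).*

### Sharpness

Neither use of $\varepsilon$ in Theorem 2 can be removed.

**Theorem 5.** *Let $f$ be a partial computable injection with domain $D$. Suppose that $\mu(D)=1$, or that $f$ is a measure-preserving permutation of $D$. Then $x\le_Tf(x)$ for almost every $x\in D$, and $f$ is not one-way.*

Finally, we determine the oracles relative to which one-way functions disappear.

**Theorem 6.** *Let $w$ be an oracle.*

1. *It inverts every partial computable random-preserving injection if and only if $\emptyset'\le_{LR}w$.*
2. *It inverts every partial computable random-preserving function if and only if $\emptyset'\le_Tw$.*

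The new directions are "only if" in (1) and "if" in (2).

### The idea

Let $(a_i)$ enumerate a c.e. set $A$. The shuffle $x\mapsto(x(a_i))_i$ of [1] is injective on the subsets of $A$. A restriction of this kind already appears in [1], but its domain is null.

We give bit $n$ a probability $p_n$ of being 1, with $\sum_{n\notin A}p_n$ small. The subsets of $A$ then have measure close to 1. If $n$ has not appeared in $A$, an inverter must eventually declare bit $n$ to be 0. If $n$ appears later, that declaration is wrong with probability $p_n$. We choose $A$ so that these risks cannot have a finite sum, and then return to fair coins by a change of coordinates.

The representation of weights by independent events, and its connection with $\le_{LR}$, come from Kjos-Hanssen, Miller and Solomon [7].

## 2. Standard facts

We write $[\sigma]$ for the set of reals extending the string $\sigma$. The restriction of a partial computable function to a $\Pi^0_2$ class is partial computable, uniformly. For partial computable $f$ and $g$, the class $\{(y,r):f(g(y,r))=y\}$ is $\Pi^0_2$. If a $\Pi^0_1(v)$ class has exactly one member, that member is $v$-computable.

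We use the following facts for an arbitrary oracle $v$; see [6].

- **(R1)** Suppose $h$ is total and $v$-computable, and $\mu(h^{-1}E)\le c\,\mu(E)$ for all Borel $E$. Then $h$ maps $v$-random reals to $v$-random reals. (Pull back a test.)
- **(R2)** (van Lambalgen) $x\oplus y$ is $v$-random if and only if $x$ is $v$-random and $y$ is $(v\oplus x)$-random.
- **(R3)** (Miller–Yu [9, Theorem 4.3]) A random real computable from a $v$-random real is $v$-random.
- **(R4)** (Kurtz, Kautz) A $v'$-random real lies in no null $\Pi^0_2(v)$ class. If $x$ is 2-random, then $x'\equiv_Tx\oplus\emptyset'$.
- **(R5)** (Sacks) If $\mu\{r:z\le_Tv\oplus r\}>0$, then $z\le_Tv$.
- **(R6)** (Solovay) If $S$ is a $v$-c.e. set of strings with $\sum_{\sigma\in S}2^{-|\sigma|}<\infty$, then every $v$-random real has only finitely many prefixes in $S$.

## 3. A one-way bijection

### Changing the measure

Call a probability measure on $2^\omega$ *admissible* if it is computable, has no atoms, and is positive on every cylinder.

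**Lemma 3.1.** *Given admissible $\nu,\nu'$ and a rational $c>1$, one can effectively find a computable homeomorphism $H$ of $2^\omega$, with computable inverse, such that*
$$c^{-1}\nu(E)\le\nu'(H(E))\le c\,\nu(E)\qquad\text{for all Borel }E .$$

*Proof.* We use a back-and-forth construction. At each step we have two finite partitions of $2^\omega$ into nonempty clopen cells, and a bijection $C\mapsto C'$ between them satisfying
$$c^{-1}<\nu'(C')/\nu(C)<c .$$
Start with the trivial partitions.

Suppose a cell $C$ is split into nonempty clopen sets $B_0,B_1$. Since $\nu'$ has no atoms, compactness gives $\max_{|\sigma|=m}\nu'[\sigma]\to0$. Hence the measures of the clopen subsets of $C'$ are dense in $[0,\nu'(C')]$.

We can therefore split $C'$ into clopen sets $B_0',B_1'$ with both ratios $\nu'(B_j')/\nu(B_j)$ as close as desired to $\nu'(C')/\nu(C)$. In particular, both ratios can be kept in $(c^{-1},c)$, which also makes both sets nonempty. The inequalities are strict, so such a split can be found by search. Splitting a cell on the other side is symmetric.

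At stage $n$, perform finitely many splits so that every cell on either side lies inside a cylinder of length $n$. The partners of the cells containing a real $x$ then shrink to a single point, which we call $H(x)$.

The map $H$ is computable, and the symmetric procedure computes its inverse. It maps each cell onto its partner. Every clopen set is a disjoint union of cells from one stage. The required inequalities thus hold for clopen sets, and by the monotone class theorem for Borel sets. ∎

### Choosing the biases

**Lemma 3.2.** *Given a rational $\delta>0$, one can effectively find a computable sequence of rationals $p_n\in(0,\frac12]$ and a c.e. set $A$ such that:*

1. *$\sum_{n\notin A}p_n\le\delta$ and $\sum_{n\in A}p_n=\infty$;*
2. *if a $w$-c.e. set $J\supseteq\mathbb N\setminus A$ satisfies $\sum_{n\in J}p_n<\infty$, then $\emptyset'\le_{LR}w$.*

*Proof.* Take a universal Martin-Löf test relative to $\emptyset'$. Present it by uniformly $\emptyset'$-c.e. prefix-free sets $S_i$ with $\sum_{\sigma\in S_i}2^{-|\sigma|}\le2^{-i}$. Choose $k\ge1$ with $2^{-k}\le\delta$ and put $S=\bigcup_{i>k}S_i$.

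Then $\sum_{\sigma\in S}2^{-|\sigma|}\le\delta$. Strings in $S_i$ have length at least $i$. So every real that is not 2-random has infinitely many prefixes in $S$.

Since $S$ is $\Sigma^0_2$, there is a computable predicate $R$ such that $\sigma\in S$ if and only if $R(\sigma,t)$ holds for only finitely many $t$. We may assume that $R(\sigma,0)$ always holds.

Identify $\mathbb N$ with the set of pairs $(\sigma,t)$, where $\sigma$ is a nonempty string. Put $p_{(\sigma,t)}=2^{-|\sigma|}$ and
$$A=\{(\sigma,t):\ \neg R(\sigma,t)\ \text{ or }\ \exists u>t\ R(\sigma,u)\}.$$
This set is c.e. Its complement contains exactly one pair $(\sigma,t)$ for each $\sigma\in S$, and nothing else. As $\sum_np_n=\infty$, this proves (1).

For (2), the set $\{\sigma:\exists t\ (\sigma,t)\in J\}$ is $w$-c.e., contains $S$, and satisfies the summability condition of (R6). So a $w$-random real has only finitely many prefixes in $S$, and is therefore 2-random. ∎

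### The map for biased coins

Fix a rational $\delta\in(0,1)$ and take $(p_n)$ and $A$ from Lemma 3.2. Let $(a_i)$ be a computable enumeration of $A$ without repetitions. Define product measures $\nu$ and $\nu'$ by
$$\nu\{x:x(n)=1\}=p_n,\qquad \nu'\{y:y(i)=1\}=p_{a_i}.$$
Both are admissible. They have no atoms because the biases are at most $\frac12$ and have infinite sum.

Put
$$F(x)(i)=x(a_i),\qquad Q=\{x:\ \forall n\ (x(n)=1\rightarrow n\in A)\}.$$
The map $F$ is total and computable, and $\nu(F^{-1}E)=\nu'(E)$ for all Borel $E$. The class $Q$ is both $\Pi^0_2$ and $\Pi^0_1(\emptyset')$, so in particular it is closed. Its measure is
$$\theta:=\nu(Q)=\prod_{n\notin A}(1-p_n)\ge1-\delta .$$

The restriction of $F$ to $Q$ is a bijection onto $2^\omega$. Its inverse $G$ sends $y$ to the characteristic sequence of $\{a_i:y(i)=1\}$, and is $\emptyset'$-computable.

Membership in $Q$ depends only on the coordinates outside $A$, while $F$ depends only on those in $A$. By independence,
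$$\nu(Q\cap F^{-1}E)=\theta\,\nu'(E). \tag{1}$$

**Lemma 3.3.** *Suppose $g$ is partial $w$-computable and*
$$L=\{(y,r):g(y,r)=G(y)\}$$
*has positive $(\nu'\times\mu)$-measure. Then $\emptyset'\le_{LR}w$.*

*Proof.* Cover $L$ by an open set whose measure is less than $8/7$ times that of $L$. Write this open set as a disjoint union of products of cylinders. In one of them, say $[\rho]\times[\rho']$, the relative measure of $L$ exceeds $7/8$.

Let $\Pr$ be $\nu'\times\mu$ conditioned on this product, so that $\Pr(L)>7/8$. Under $\Pr$, all bits of $y$ and $r$ are independent, and $\Pr(y(i)=1)=p_{a_i}$ for $i\ge|\rho|$.

Let $Z(n,t)$ be the set of $(y,r)$ on which the machine for $g$ prints 0 as its $n$th bit within $t$ steps, reading $y$ and $r$ only at positions below $t$. These sets are clopen and increase with $t$. Their probabilities are rationals computable from $w$. Hence
$$J=\bigl\{n:\ \exists t\ \bigl(\Pr(Z(n,t))>\tfrac78\ \text{ and }\ n\notin\{a_0,\dots,a_{t-1}\}\bigr)\bigr\}$$
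is $w$-c.e.

If $n\notin A$, then $G(y)(n)=0$ for all $y$. Thus $L\subseteq\bigcup_tZ(n,t)$, and so $n\in J$. By Lemma 3.2(2), it remains to prove that $\sum_{n\in J}p_n<\infty$.

Suppose the sum is infinite. The part outside $A$ is finite, and each term is at most $\frac12$. So there is a finite set $I$ of indices $i\ge|\rho|$ with $a_i\in J$ such that
$$s:=\sum_{i\in I}p_{a_i}\in[\tfrac12,1].$$
For $i\in I$, let $t_i$ witness that $a_i\in J$. Since $a_i\notin\{a_0,\dots,a_{t_i-1}\}$, we have $t_i\le i$. Therefore $Z(a_i,t_i)$ is independent of the bit $y(i)$. Put
$$B_i=Z(a_i,t_i)\cap\{(y,r):y(i)=1\}.$$
Then $\Pr(B_i)\ge\frac78p_{a_i}$. For $i\ne j$ we also have
$$\Pr(B_i\cap B_j)\le\Pr(y(i)=y(j)=1)=p_{a_i}p_{a_j}.$$
Bonferroni's inequality gives
$$\Pr\Bigl(\bigcup_{i\in I}B_i\Bigr)\ \ge\ \tfrac78s-\tfrac12s^2\ \ge\ \tfrac38s\ \ge\ \tfrac3{16}.$$

On $B_i$ the machine prints 0 at position $a_i$, whereas $G(y)(a_i)=1$. So every $B_i$ is disjoint from $L$. This contradicts $\Pr(L)>7/8$. ∎

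### Proof of Theorem 1

Choose rationals $c>1$ and $\delta\in(0,1)$ with $c^2/(1-\delta)\le1+\varepsilon$. Apply Lemma 3.1 with constant $c$ to obtain $H_1$ for the pair $(\mu,\nu)$ and $H_2$ for the pair $(\nu',\mu)$. Define
$$\bar f=H_2\circ F\circ H_1,\qquad D=H_1^{-1}(Q),\qquad f=\bar f|_D .$$

The class $D$ is closed and $\Pi^0_2$. So $f$ is partial computable with domain exactly $D$. It is a bijection onto $2^\omega$, with $\emptyset'$-computable inverse
$$T=H_1^{-1}\circ G\circ H_2^{-1}.$$
By (1), the distortion of $f$ is at most $c^2/\theta\le1+\varepsilon$. Since $f(D)=2^\omega$, it follows that $\mu(D)\ge1/(1+\varepsilon)>1-\varepsilon$.

For every Borel $E$ we have
$$\mu(\bar f^{-1}E)\le(1+\varepsilon)\mu(E),\qquad \mu(T^{-1}E)\le(1+\varepsilon)\mu(E). \tag{2}$$
The first inequality holds because $F$ carries $\nu$ to $\nu'$. The second holds because $T^{-1}E=f(E\cap D)$. By (R1) applied to $\bar f$, the function $f$ is random-preserving.

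Suppose $w$ inverts $f$ by means of $g$. Since $f$ is injective,
$$H_1\bigl(g(H_2(y),r)\bigr)=G(y)$$
on a set of positive $(\nu'\times\mu)$-measure. Lemma 3.3 gives $\emptyset'\le_{LR}w$. The converse is Theorem BZ.

Finally, Chaitin's $\Omega$ is random but not 2-random, so $\emptyset'\not\le_{LR}\emptyset$. Hence $f$ is one-way. ∎

The construction of $\bar f$ and of a $\Pi^0_2$ index for $D$ is uniform in $\varepsilon$.

## 4. A one-way permutation

*Proof of Theorem 2.* We arrange copies of Cantor space along $\mathbb Z$ and map each copy to the next.

Fix a rational $c>1$ with $c^4\le1+\varepsilon$. Choose a computable family of positive rationals $(\varepsilon_k)_{k\in\mathbb Z}$ with $\prod_k(1+\varepsilon_k)\le c$. Let $f_k,\bar f_k,D_k,T_k$ be the objects of §3 for the parameter $\varepsilon_k$.

Let $P_k$ be the set of $x$ for which all of $f_k(x),\ f_{k+1}(f_k(x)),\dots$ are defined. Then
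$$P_k=\bigcap_{j\ge0}(\bar f_{k+j-1}\circ\cdots\circ\bar f_k)^{-1}(D_{k+j})=\bigcap_{j\ge0}(T_k\circ\cdots\circ T_{k+j})(2^\omega),$$
where an empty composition is the identity.

The first expression shows that the $P_k$ are closed and uniformly $\Pi^0_2$. The second is a decreasing intersection of sets of measure at least $1/c$, so $\mu(P_k)\ge1/c$. Also $P_k=f_k^{-1}(P_{k+1})$. Since $f_k$ is a bijection onto $2^\omega$, it maps $P_k$ bijectively onto $P_{k+1}$.

Put $\ell(k)=2k$ for $k\ge0$ and $\ell(k)=-2k-1$ for $k<0$. Write $\langle k,x\rangle=1^{\ell(k)}0x$. Every real other than $1^\omega$ has a unique expression of this form. Define an admissible measure $\lambda$ by
$$\lambda\{\langle k,x\rangle:x\in E\}=\frac{c-1}{c+1}\,c^{-|k|}\mu(E).$$
Now set
$$\bar h(\langle k,x\rangle)=\langle k+1,\bar f_k(x)\rangle,\qquad\bar h(1^\omega)=1^\omega .$$
This map is total and computable, because $|\ell(k+1)-\ell(k)|\le2$. By (2), we have $\lambda(\bar h^{-1}E)\le c^2\lambda(E)$.

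The class
$$P=\{1^\omega\}\cup\{\langle k,x\rangle:k\in\mathbb Z,\ x\in P_k\}$$
is closed and $\Pi^0_2$, and $\lambda(P)\ge1/c$. The restriction $h=\bar h|_P$ permutes $P$ and has distortion at most $c^2$ with respect to $\lambda$.

Take $H$ from Lemma 3.1 for the pair $(\mu,\lambda)$ and the constant $c$. Let $\pi=H^{-1}\circ h\circ H$. This is a partial computable permutation of the closed set $H^{-1}(P)$, which has measure at least $c^{-2}>1-\varepsilon$. Its distortion is at most $c^4$. It is random-preserving by (R1) applied to $H^{-1}\circ\bar h\circ H$.

Suppose $w$ inverts $\pi$. Then some partial $w$-computable $g$ satisfies $h(g(u,r))=u$ on a set of positive $(\lambda\times\mu)$-measure. For some $k$, this equation holds with $u=\langle k+1,y\rangle$ on a set of pairs $(y,r)$ of positive $(\mu\times\mu)$-measure. For those pairs, $g(u,r)=\langle k,x\rangle$ with $f_k(x)=y$.

So $w$ inverts $f_k$, and $\emptyset'\le_{LR}w$ by Theorem 1. In particular, $\pi$ is one-way. The converse is again Theorem BZ. ∎

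## 5. Chains of random degrees

Fix $f$, $D$ and $T=f^{-1}$ from §3, with $\varepsilon=1$.

**Lemma 5.1.**

1. *If $y\oplus r$ is 2-random, then $T(y)\not\le_Ty\oplus r$.*
2. *If $y$ is 2-random, then so is $T(y)$, and $y<_TT(y)\le_Ty\oplus\emptyset'$.*

*Proof.* For each partial computable $g$, the class $\{y\oplus r:f(g(y,r))=y\}$ is $\Pi^0_2$. It is null because $f$ is one-way. So (1) follows from (R4).

For (2), the real $T(y)$ is 2-random by (R1) and the second inequality in equation (2). We have $y=f(T(y))\le_TT(y)\le_Ty\oplus\emptyset'$. For strictness, choose $r$ with $y\oplus r$ 2-random and apply part (1). ∎

If $z\in D$ is 2-random, then $f(z)$ is 2-random by (R1). Thus $f(z)<_Tz$ for every 2-random $z\in D$. This is the form in which Problem 1.5 of [4] is stated.

*Proof of Theorem 3.* Put $x_n=T^n(x)$. By Lemma 5.1, this is a chain of 2-random reals with $x\le_Tx_n\le_Tx\oplus\emptyset'$. By (R4),
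$$x_n'\equiv_Tx_n\oplus\emptyset'\equiv_Tx\oplus\emptyset'\equiv_Tx' .$$
This proves (1).

Suppose $u\le_Tx_n$ is $x$-random. Then $x\oplus u$ is random by (R2). It is computable from $x_n$, so it is 2-random by (R3). By (R2) again, $u$ is random relative to $x\oplus\emptyset'$. But $x\oplus\emptyset'$ computes $u$, a contradiction. This proves (2).

Suppose the ideal equals $\mathcal I(\alpha)$ with $\alpha$ random. Choose $i$ with $x\le_T\alpha^{[i]}$. The digits of $\alpha$ at positions congruent to $2^i$ modulo $2^{i+1}$ form a real $u\le_T\alpha^{[i+1]}$. By (R1) and (R2), $u$ is $\alpha^{[i]}$-random, and hence $x$-random. This contradicts (2) and proves (3).

Finally, preimages of null sets under $T$ are null. So if $Y$ is conull, then so is $\bigcap_nT^{-n}(Y)$. ∎

Taking $X$ to be the class of random reals gives the negative answer to Problem 1.2 of [4].

*Proof of Theorem 4.* Let $\alpha$ be 2-random and let $x\in\mathcal I(\alpha)$. Choose $y=\alpha^{[i]}$ computing $x$, and let $r$ be the sequence of deleted digits. Then $y\oplus r\equiv_T\alpha$, and $y\oplus r$ is 2-random. By (R2) and (R4), $r$ is $y'$-random.

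Suppose $z\in\mathcal I(\alpha)$ and $z\le_Tx'$. Write $z=\Phi(y\oplus r)$ for a Turing functional $\Phi$, and let $(z_t)$ be a $y$-computable approximation to $z$. With $\Phi_t$ denoting the computation up to step $t$, we have
$$\{u:\Phi(y\oplus u)=z\}=\{u:\ \forall n,s\ \exists t>s\ \ \Phi_t(y\oplus u)(n)\!\downarrow\,=z_t(n)\}.$$
This class is $\Pi^0_2(y)$ and contains $r$. It has positive measure by (R4), so $z\le_Ty$ by (R5). Hence $\psi$ holds in $\mathcal I(\alpha)$.

For the second assertion, take an arithmetically random $x\oplus r$. Split $r$ computably into infinitely many columns $r_0,r_1,\dots$. Let $u_n$ interleave $r_0,\dots,r_n$, and put
$$x_n=T^n(x),\qquad\gamma_n=x_n\oplus u_n .$$
Then $\gamma_n\oplus r_{n+1}\le_T\gamma_{n+1}$. Let $\mathcal J$ be the ideal generated by the $\gamma_n$.

The map $x\oplus r\mapsto\gamma_n\oplus r_{n+1}$ is total and $\emptyset'$-computable. By equation (2) and Fubini's theorem, it satisfies the hypothesis of (R1) with constant $2^n$. So $\gamma_n\oplus r_{n+1}$ is an arithmetically random member of $\mathcal J$. Its even-indexed digits form $\gamma_n$, so $\mathcal J$ satisfies (L).

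Every $x_n$ belongs to $\mathcal J$ and is computable from $x'$. Any $y\in\mathcal J$ is computable from some $\gamma_n$. Since $\gamma_n=x_n\oplus u_n$ is 2-random, Lemma 5.1(1) gives $x_{n+1}\not\le_T\gamma_n$. Hence $x_{n+1}\not\le_Ty$. So $\psi$ fails in $\mathcal J$. ∎

## 6. Measure-preserving permutations are not one-way

*Proof of Theorem 5.* Fix a machine for $f$. Let $C(k,s)$ be the clopen set of inputs on which it prints at least $k$ bits within $s$ steps. Call $b:\mathbb N\to\mathbb N$ a *time bound* for $x\in D$ if $x\in C(k,b(k))$ for all $k$.

**Claim.** *If $v$ computes $f(x)$ and a time bound $b$ for $x$, then $v$ computes $x$.*

Consider the inputs on which, for every $k$, the machine prints the first $k$ bits of $f(x)$ within $b(k)$ steps. They form a $\Pi^0_1(v)$ class. By injectivity, this class is $\{x\}$. This proves the Claim.

Finitely many missing or incorrect values of a time bound can be repaired without changing the oracle.

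**Case 1: $\mu(D)=1$.** Compute $b(k)$ with $\mu(C(k,b(k)))>1-2^{-k}$. By the Borel–Cantelli lemma, almost every $x$ has a computable time bound. The Claim gives $x\le_Tf(x)$.

**Case 2: $f$ is a measure-preserving permutation of $D$.** We estimate the running time on $x$ from the running times along the forward orbit of $f(x)$.

Fix $k$ and put $N=4^k$. For $j\ge1$ let
$$E(j,s)=\{y\in D:\ f^i(y)\in C(k,s)\text{ for all }0\le i<j\}.$$
For $y\in D$, membership in $E(j,s)$ is uniformly decidable from $y$. These sets decrease with $j$ and increase with $s$, and $\bigcup_sE(j,s)=D$.

For $x\in D$, we have $x\in E(j+1,s)$ if and only if $x\in C(k,s)$ and $f(x)\in E(j,s)$. Since $f$ preserves measure,
$$\mu\{x\in D: f(x)\in E(j,s),\ x\notin C(k,s)\}=\mu(E(j,s))-\mu(E(j+1,s)). \tag{3}$$
For fixed $s$ the right side telescopes. Its average over $1\le j\le N$ is therefore at most $1/N$.

Next we select a small set of candidate values of $s$. Uniformly in $k$, there is an algorithm that on each $y\in D$ finds the least $s$ with $y\in E(N,s)$. It may also halt on some reals outside $D$. Let $O_s$ be the clopen set of all reals on which it halts within $s$ steps with value at most $s$, and put $O_{-1}=\varnothing$. The $O_s$ increase, their union contains $D$, and $D\cap O_s\subseteq E(N,s)$.

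Define
$$S_k=\{s\ge0:\ \lfloor2^k\mu(O_s)\rfloor>\lfloor2^k\mu(O_{s-1})\rfloor\}.$$
This set is decidable uniformly in $k$ and has at most $2^k$ elements. Let $s^*$ be its largest element, or $-1$ if it is empty. Then $\mu\bigl(\bigcup_sO_s\setminus O_{s^*}\bigr)\le2^{-k}$. Consequently,
$$\mu\Bigl(D\setminus\bigcup_{s\in S_k}E(N,s)\Bigr)\le2^{-k}. \tag{4}$$

Given $y=f(x)$ and an auxiliary real $r$, compute a candidate $b(k)$ as follows. Use $2k$ fresh bits of $r$ to choose $j$ uniformly from $\{1,\dots,N\}$. Then search for the least $s\in S_k$ with $y\in E(j,s)$, and output it.

We bound the measure of the pairs $(x,r)\in D\times2^\omega$ for which this fails.

- The search fails to halt on a set of measure at most $2^{-k}$. This follows from (4), the inclusion $E(N,s)\subseteq E(j,s)$, and preservation of measure.
- It returns an $s$ with $x\notin C(k,s)$ on a set of measure at most $|S_k|/N\le2^{-k}$. This follows from (3).

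By the Borel–Cantelli lemma, almost every pair has only finitely many failures. The Claim gives $x\le_Tf(x)\oplus r$ for almost every $(x,r)\in D\times2^\omega$. By Fubini's theorem and (R5), $x\le_Tf(x)$ for almost every $x\in D$.

**Conclusion.** In either case, suppose $f$ is random-preserving. Then there are a 2-random $x\in D$ and a partial computable $g$ with $g(f(x))=x$. By (R3), $f(x)$ is 2-random. It belongs to the $\Pi^0_2$ class $\{y:f(g(y))=y\}$, which therefore has positive measure by (R4). So $f$ is not one-way. ∎

## 7. The halting problem inverts every one-way function

*Proof of Theorem 6.* Part (1) follows from Theorem 1 and Theorem BZ. The "only if" direction of (2) is witnessed by the total one-way function of [1]. It remains to show that $\emptyset'$ inverts every partial computable random-preserving $f$. Let $D$ be its domain.

**Step 1: measures on the fibres.** Every null set is covered by a Martin-Löf test relative to some oracle $v$. By (R3), $f$ preserves $v$-randomness. So preimages of null sets under $f$ are null.

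The Radon–Nikodym and disintegration theorems now give a measurable family of finite measures $m_y$ such that
$$\mu(B\cap f^{-1}E)=\int_Em_y(B)\,d\mu(y)\qquad\text{for all Borel }B,E,$$
and $m_y$ is concentrated on $f^{-1}(y)$ for almost every $y$. Since $\mu(D)>0$, we have $m_y\ne0$ on a set of positive measure.

**Step 2: approximating them from above.** Let $U_\tau$ be the effectively open set of inputs on which the machine for $f$ prints an extension of $\tau$. Put
$$M_\sigma(\tau)=2^{|\tau|}\mu([\sigma]\cap U_\tau).$$
These numbers are uniformly computably approximable from below. Since $U_\tau\cap D=f^{-1}[\tau]$,
$$M_\sigma(\tau)=2^{|\tau|}\int_{[\tau]}m_y[\sigma]\,d\mu(y)+2^{|\tau|}\mu\bigl(([\sigma]\cap U_\tau)\setminus D\bigr).$$

Along the prefixes $\tau=y{\upharpoonright}n$ of almost every $y$, the first term converges to $m_y[\sigma]$, by martingale convergence. The second term is a nonnegative supermartingale, so it also converges almost everywhere. Its mean at level $n$ is at most $\mu\bigl(\bigcup_{|\tau|=n}U_\tau\setminus D\bigr)$, which tends to 0. By Fatou's lemma, its limit is 0 almost everywhere.

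Thus, for almost every $y$, all strings $\sigma$ and all rationals $q$,
$$m_y[\sigma]<q\iff\exists\text{ rational }q'<q\ \ \exists k\ \forall n\ge k\ \ M_\sigma(y{\upharpoonright}n)\le q' .$$
The right side is $\Sigma^0_2(y)$. So the relation $m_y[\sigma]<q$ is c.e. in $y'$.

**Step 3: sampling from a dominating measure.** Fix such a $y$ that is 2-random and has $m_y\ne0$. Using $y'$, we compute rationals $d(\sigma)$ with
$$d(\sigma)>m_y[\sigma],\qquad d(\sigma)=d(\sigma0)+d(\sigma1).$$
At the empty string, take any integer greater than $m_y(2^\omega)$. Given $d(\sigma)$, search for rationals $q_0>m_y[\sigma0]$ and $q_1>m_y[\sigma1]$ with $q_0+q_1=d(\sigma)$. They exist because $d(\sigma)>m_y[\sigma0]+m_y[\sigma1]$, and Step 2 lets us find them. Set $d(\sigma i)=q_i$.

The function $d$ defines a finite $y'$-computable measure dominating $m_y$. This measure therefore gives positive mass to $f^{-1}(y)$. The usual subdivision of the unit interval lets us sample from its normalization using $y'$ and fair coin tosses $r$.

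Since $y'\equiv_Ty\oplus\emptyset'$, the oracle $\emptyset'\oplus y\oplus r$ computes a member of $f^{-1}(y)$ for a set of $r$ of positive measure. This holds for a set of $y$ of positive measure. By Fubini's theorem and the countability of the Turing functionals, a single functional succeeds on a set of pairs $(y,r)$ of positive measure. Hence $\emptyset'$ inverts $f$. ∎
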